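\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Infinite measures without symmetry]{On isoperimetric and Sobolev inequalities\\ for infinite measures without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure on $\R^n$ whose density has convex sublevel sets, for instance any log-convex measure. We prove that the isoperimetric function of $\mu$ determines the best constant in every $(p,q)$-Sobolev inequality, up to factors independent of the density and of the dimension. In particular, a dimension-free Buser inequality holds, with no lower curvature bound. We also estimate the isoperimetric ratio explicitly by means of balls, up to a factor of optimal order $n$. On the other hand, the theorems of Borell and Chambers on radial log-convex densities have no non-radial analogue. Isoperimetric sets can have arbitrarily complicated topology, and convex sets can miss the least perimeter by a power of $n$.
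\end{abstract}

\maketitle

\section{Introduction}

Weighted isoperimetric inequalities are a standard source of a priori bounds for the Dirichlet problem
\begin{equation}\label{bvp}
\begin{cases}
-\dv(\varphi|\nabla u|^{p-2}\nabla u)=f\varphi&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ may be unbounded. Put $d\mu=\varphi\,dx$ and $P_\mu(E)=\int_{\partial E}\varphi\,d\cH^{n-1}$. The level set method of Maz'ya and Talenti \cite{Maz,Tal} bounds $u$ in terms of the \emph{isoperimetric function}
\[
I_\mu(m)=\inf\{P_\mu(E):\ E\subset\Omega,\ \mu(E)=m\}.
\]
For a given weight one would like to know which sets realize this infimum, and whether the resulting bounds are sharp.

For $\varphi=e^{c|x|^2}$, $c>0$, the minimizers in $\R^n$ are the centered balls. This result of Borell was also proved by Rosales, Ca\~nete, Bayle and Morgan \cite{RCBM} and by Brock, Mercaldo and Posteraro \cite{BMP}. The latter paper, which is our starting point, derives Sobolev inequalities and a comparison theorem for \eqref{bvp}, and raises the problem of the best Sobolev constants. Chambers \cite{Cha} later showed that centered balls are minimizers for every smooth radial log-convex density.

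Much less is known without symmetry. Kolesnikov and Zhdanov \cite{KZ} proved lower bounds for $I_\mu$, for instance a Euclidean one when $\log\varphi$ is convex and nonnegative. To show that isoperimetric bounds for \eqref{bvp} have the right size, one needs a converse of the Cheeger--Maz'ya inequalities. Such converses are due to Buser \cite{Bus}, Ledoux \cite{Le1,Le2}, E.~Milman \cite{Mi1,Mi2}, and De Ponti and Mondino \cite{DM}. They rest on a lower curvature bound, which in $\R^n$ is an \emph{upper} bound on $D^2\log\varphi$, and they give universal constants for log-concave weights. For $\varphi\equiv1$ and convex $\Omega$ see Parini \cite{Par} and Brasco \cite{Bra}, and see \cite{CLS} for a broader class of domains.

Here we assume only that $\Omega$ is convex and that
\begin{equation}\label{C}
K_t:=\{\varphi<t\}\quad\text{is convex for every }t>0.
\end{equation}
This covers all log-convex weights and all nondecreasing functions of a norm, among them $|x|^k$ with $k>0$. The weight need not be smooth or doubling.

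Our main result is that, under \eqref{C}, the isoperimetric function determines all the constants $S_{p,q}=\inf\|\nabla u\|_{L^p(\mu)}/\|u\|_{L^q(\mu)}$, $1\le p,q<\infty$. More precisely,
\begin{equation}\label{main}
\frac1{4q\,\cA_{p,q}}\le S_{p,q}\le\frac{192}{\cA_{p,q}},
\end{equation}
where $\cA_{p,q}=\sup_m m^{1+1/q-1/p}/I_\mu(m)$ if $p\le q$, and the supremum is replaced by a dyadic sum if $q<p$ (Theorem \ref{sobolev}). The first inequality is classical and the second is new. It contains a Buser inequality which does not depend on $n$ or $\varphi$. We also obtain a counterpart of Milman's theorem that concentration implies isoperimetry (Corollary \ref{expansion}). For $p\le q$ the number $\cA_{p,q}$ can be read off, up to a factor of order $n$, from the balls on which $\varphi$ at most doubles. This characterizes the weights satisfying \eqref{C} for which the Sobolev inequality holds (Theorem \ref{balls} and Corollary \ref{criterion}).

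The proof has two steps. First we write $\mu$ as a superposition of Lebesgue measures on the complements of the sets $K_t$. Then we smooth a set by the \emph{unweighted} heat flow and keep only the levels above $1/2$. The use of the heat flow goes back to Ledoux \cite{Le1}, but the gradient estimate that he needs is not available for the diffusion associated with $\mu$. What replaces it is that a convex set contributes at most $1/2$ to the temperature at an exterior point.

One cannot hope for a description of the minimizers like the radial one, even for log-convex weights. We show that every compact polyhedron in $\R^{n-1}$ is a retract of an isoperimetric set of a smooth, uniformly log-convex density on $\R^n$ (Theorem \ref{topology}). Already in the plane, and for even densities, minimizers can be disconnected or non-unique. The closest earlier result is due to Hass \cite{Has}, who found disconnected isoperimetric regions in nonpositively curved manifolds. In analogy with the question of Kannan, Lov\'asz and Simonovits \cite{KLS} for log-concave measures, one might still expect convex sets to be optimal up to a universal factor. This is false too: they can lose a factor $cn^{1/7}$ (Theorem \ref{nonconvex}).

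The paper is organized as follows. Section 2 collects notation and known facts. Section 3 contains the results valid under \eqref{C}, and Section 4 the two constructions of log-convex measures. In Section 5 we return to problem \eqref{bvp}.

\section{Notation and preliminaries}

Throughout, $n\ge2$, $\Omega\subset\R^n$ is open and convex, and $\varphi:\R^n\to[0,\infty)$ is continuous and satisfies \eqref{C}. We put $d\mu=\varphi\,dx$ and assume $\mu(\Omega)>0$. The norm of $L^p(\Omega,\mu)$ is $\|\cdot\|_p$, Lebesgue measure is $|\cdot|$, and $F_\delta=\{x:\dist(x,F)<\delta\}$. The Euclidean perimeter of $E$ in a Borel set $G$ is $P(E;G)$, and $P(E)=P(E;\R^n)$.

A set $E\subset\Omega$ is \emph{admissible} if it is a bounded Borel set with $P(E)<\infty$. Its weighted perimeter is $P_\mu(E)=\int_{\partial^*E}\varphi\,d\cH^{n-1}$; the part of the boundary on $\partial\Omega$ is counted. The infimum defining $I_\mu$ is taken over admissible sets, with $\inf\emptyset=\infty$, and a set attaining it is called \emph{isoperimetric}. We also set
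\[
h_\mu(m)=\inf_{0<m'\le m}\frac{I_\mu(m')}{m'},\qquad h_\mu=\inf_{m>0}h_\mu(m).
\]
We shall use the following facts; see \cite{Mag} for the theory of perimeter.

\smallskip\noindent\textbf{1)} By Fubini's theorem, for Borel functions $f\ge0$ and admissible $E$,
\begin{equation}\label{layer}
\int f\,d\mu=\int_0^\infty\!\!\int_{\R^n\setminus K_t}f\,dx\,dt,\qquad
P_\mu(E)=\int_0^\infty P(E;\R^n\setminus K_t)\,dt.
\end{equation}

\noindent\textbf{2)} If $u\ge0$ is Lipschitz with compact support in $\Omega$, then $\{u>t\}$ is admissible for a.e.\ $t>0$. For $0\le t_1<t_2$ the coarea formula gives
\[
\int_{\{t_1<u<t_2\}}|\nabla u|\,d\mu=\int_{t_1}^{t_2}P_\mu(\{u>t\})\,dt .
\]

\noindent\textbf{3)} If $K$ is open and convex and $E$ is admissible, then
\begin{equation}\label{cap}
P(E\cap K)\le P(E).
\end{equation}
Subtracting $P(E;K)$ from both sides gives the first inequality in
\begin{equation}\label{minus}
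P(E\cap K;\R^n\setminus K)\le P(E;\R^n\setminus K),\qquad
P(E\setminus K)\le2P(E;\R^n\setminus K).
\end{equation}
The second follows because $\chi_{E\setminus K}=\chi_E-\chi_{E\cap K}$ vanishes in $K$.

\smallskip\noindent\textbf{4)} For $a>0$ let $\gamma_a(z)=a^{-n}e^{-\pi|z|^2/a^2}$. This is a probability density, and $\int|\nabla\gamma_a|\le\sqrt{2\pi n}/a$. If $E$ is admissible and $v=\chi_E*\gamma_a$, then (cf.\ \cite{Le1})
\begin{equation}\label{heat}
|\nabla v|\le\frac1a,\qquad
\int_E(1-v)\,dx=\int_{\R^n\setminus E}v\,dx\le\frac a{2\pi}P(E).
\end{equation}
Indeed, for a unit vector $e$ one has $\int(\partial_e\gamma_a)_+=1/a$ and $\int|z\cdot e|\gamma_a=a/\pi$, while $|E\setminus(E+z)|\le\frac12\int_{\partial^*E}|z\cdot\nu_E|\,d\cH^{n-1}$. Moreover, a separating hyperplane shows that
\begin{equation}\label{half}
(\chi_K*\gamma_a)(x)\le\tfrac12\qquad\text{if $K$ is open and convex and }x\notin K.
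\end{equation}

\section{Measures with convex level sets}

\subsection{Isoperimetric inequalities}

The perimeter of a set controls only the infinitesimal growth of its parallel sets. The next theorem says that, after a small change of the set, it controls their growth at any prescribed distance.

\begin{theorem}\label{thick}
Let $E$ be admissible and $\delta>0$. Then there is a compact set $F$, possibly empty, such that $\overline{F_\delta}\subset\Omega$ and
\begin{equation}\label{thickeq}
\mu(E\setminus F)\le12\,\delta P_\mu(E),\qquad
\mu(F_\delta\setminus E)\le12\,\delta P_\mu(E).
\end{equation}
The set $F$ depends on $E$ and $\delta$, but not on the weight.
\end{theorem}

\begin{proof}
Let $a=6\delta$, $v=\chi_E*\gamma_a$ and $F=\{v\ge5/6\}$. By the gradient bound in \eqref{heat}, $\overline{F_\delta}$ lies in the compact set $\{v\ge2/3\}$. This set lies in $\Omega$, by \eqref{half} with $K=\Omega$.

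For $t>0$ put $E^t=E\setminus K_t$ and $v_t=\chi_{E^t}*\gamma_a$. By \eqref{half},
\[
v_t\le v\le v_t+\tfrac12\qquad\text{in }\R^n\setminus K_t .
\]
Hence
\begin{align*}
\int_{E\setminus K_t}(1-v)\,dx&\le\int_{E^t}(1-v_t)\,dx,\\
\int_{\R^n\setminus(E\cup K_t)}(v-\tfrac12)_+\,dx&\le\int_{\R^n\setminus E^t}v_t\,dx .
\end{align*}
By \eqref{heat} and \eqref{minus}, both right-hand sides are at most $\frac a\pi P(E;\R^n\setminus K_t)$. Integrating in $t$ and using \eqref{layer}, we get
\[
\int_E(1-v)\,d\mu\le\frac a\pi P_\mu(E),\qquad
\int_{\R^n\setminus E}(v-\tfrac12)_+\,d\mu\le\frac a\pi P_\mu(E).
\]
Now $1-v>1/6$ outside $F$, and $v-\frac12\ge1/6$ in $F_\delta$. Since $6a/\pi\le12\delta$, this proves \eqref{thickeq}.
\end{proof}

An isoperimetric inequality gives a lower bound for the measure of parallel sets by integration. Under \eqref{C} the converse holds, and a single distance suffices.

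\begin{corollary}\label{expansion}
Let $m,\delta>0$ and $0<\varepsilon\le1$. Assume that $\mu(F_\delta)\ge(1+\varepsilon)\mu(F)$ for every compact $F$ with $F_\delta\subset\Omega$ and $m/2\le\mu(F)\le2m$. Then
\[
I_\mu(m)\ge\frac{\varepsilon m}{48\,\delta}.
\]
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{thick} gives a set $F$ with
\[
(1-\varepsilon/4)m\le\mu(F)\le\mu(F_\delta)\le(1+\varepsilon/4)m .
\]
This contradicts the assumption, as $(1+\varepsilon)(1-\varepsilon/4)>1+\varepsilon/4$.
\end{proof}

\subsection{Almost optimal balls and convex sets}

We call a ball $B_r(x)\subset\Omega$ \emph{regular} if $\varphi(x)>0$ and $\varphi\le2\varphi(x)$ in $B_r(x)$. By \eqref{C}, $\varphi\ge\varphi(x)$ in one half of the ball. Hence a regular ball $B$ of radius $r$ satisfies
\begin{equation}\label{reg}
P_\mu(B)\le\frac{4n}r\,\mu(B).
\end{equation}
Let $R_\mu(m)$ be the supremum of the radii of the regular balls of measure at most $m$.

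\begin{theorem}\label{balls}
Let $E$ be admissible, $\mu(E)>0$ and $\kappa=P_\mu(E)/\mu(E)$.

\noindent{\bf 1)} There is a regular ball $B$ of radius at least $1/(11\kappa)$ with $\mu(B)\le\mu(E)$. Consequently $P_\mu(B)\le44n\kappa\,\mu(B)$, and
\begin{equation}\label{formula}
\frac1{11R_\mu(m)}\le h_\mu(m)\le\frac{4n}{R_\mu(m)}\qquad\text{for all }m>0.
\end{equation}

\noindent{\bf 2)} There is a convex set $W$, the intersection of a ball with some $K_t\cap\Omega$, such that $0<\mu(W)\le\mu(E)$ and $P_\mu(W)\le103\sqrt n\,\kappa\,\mu(W)$.
\end{theorem}

\begin{remark}
Both bounds in \eqref{formula} have the right order in $n$, already for $\varphi\equiv1$. If $\Omega=\R^n$, then $h_\mu(m)=n/R_\mu(m)$. If $\Omega=\{|x_1|<1\}$, then $R_\mu(m)$ and $h_\mu(m)$ tend to $1$ as $m\to\infty$, while every ball in $\Omega$ has ratio at least $n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{balls}]
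Let $N_t=(E\setminus K_t)\cap K_{2t}$. By \eqref{cap} and \eqref{minus}, we have $P(N_t)\le2P(E;\R^n\setminus K_t)$. The integral of the right-hand side over $t>0$ is $2P_\mu(E)$, while $\int_0^\infty|N_t|\,dt=\mu(E)/2$. So we can fix $t$ such that $N=N_t$ satisfies
\[
|N|>0,\qquad P(N)\le4\kappa|N| .
\]
In particular $\kappa>0$. Let $a=\pi/(8\kappa)$ and $v=\chi_N*\gamma_a$. By \eqref{heat}, $\int_N(1-v)\le|N|/4$, so $v(x)\ge3/4$ at some point $x\in N$. Put $K=K_{2t}\cap\Omega$. Then $N\subset K$, and $\varphi<2t\le2\varphi(x)$ in $K$.

{\bf 1)} By \eqref{half}, $v\le1/2$ outside $K$. Since $|\nabla v|\le1/a$, the ball $B=B_r(x)$ with $r=a/4\ge1/(11\kappa)$ lies in $K$ and is regular. From $\gamma_a\le a^{-n}$ and $|B|\le(2r)^n$ we obtain $|N|\ge\frac34(4r)^n\ge3|B|$. Thus
\[
\mu(B)\le2t|B|\le t|N|\le\mu(E).
\]
The other assertions follow from \eqref{reg}.

{\bf 2)} Write $\gamma_a=\int_0^\infty|B_s|^{-1}\chi_{B_s}\,d\omega(s)$, where $B_s=B_s(0)$ and $\omega$ is a probability measure. By the coarea formula,
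\[
\int_0^\infty\frac ns\,d\omega(s)=\int|\nabla\gamma_a|\le\frac{\sqrt{2\pi n}}a .
\]
So the radii with $n/s>4\sqrt{2\pi n}/a$ have $\omega$-measure at most $1/4$. Since $v(x)\ge3/4$, there is a radius $s$ with
\[
\frac ns\le\frac{4\sqrt{2\pi n}}a,\qquad|N\cap B_s(x)|\ge\frac12|B_s| .
\]
Both $\mu(E)$ and $\mu(K\cap B_s(x))$ are at least $t|B_s|/2$. Choose $s'\le s$ so that $W=K\cap B_{s'}(x)$ has measure $\mu(W)=t|B_s|/2$. By \eqref{cap},
\[
P_\mu(W)\le2tP(B_s)=\frac{4n}s\,\mu(W)\le103\sqrt n\,\kappa\,\mu(W).\qedhere
\]
\end{proof}

\subsection{Inequalities in Sobolev spaces}

For $1\le p,q<\infty$ let $S_{p,q}$ be the largest constant such that
\[
\|\nabla u\|_p\ge S_{p,q}\|u\|_q
\]
for all Lipschitz functions $u$ with compact support in $\Omega$. Define
\[
a_k=\sup_{2^k<m\le2^{k+1}}\frac{m^{1+1/q-1/p}}{I_\mu(m)},\qquad
\cA_{p,q}=\|(a_k)\|_{\ell^s(\mathbb Z)},\qquad\frac1s=\Big(\frac1q-\frac1p\Big)_+ .
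\]

\begin{theorem}\label{sobolev}
The inequalities \eqref{main} hold for all $1\le p,q<\infty$. In particular, $S_{p,q}>0$ if and only if $\cA_{p,q}<\infty$. Moreover,
\begin{equation}\label{buser}
\frac{h_\mu}p\le S_{p,p}\le24\cdot2^{1/p}\,h_\mu .
\end{equation}
\end{theorem}

\begin{remark}
The upper bounds fail without an assumption such as \eqref{C}. Let $\varphi=e^{|x|}b(|x|)$, where $b$ is continuous and equals $1$ outside the intervals $|r-k|<1/(4k^2)$, $k\ge1$. In the $k$-th interval let $1/k=b(k)\le b\le1$. The balls $B_k$ show that $h_\mu=0$, while Muckenhoupt's criterion on rays (see \cite[Section 1.3]{Maz}) gives $S_{2,2}>0$.

Our numerical constants are not optimal. For $\varphi\equiv1$ the sharp bound is $S_{2,2}\le\frac\pi2h_\mu$ \cite{Par,Bra}. We do not know whether it remains true under \eqref{C}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Put $\beta=1+1/q-1/p>0$.

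{\bf 1)} Let $E$ be admissible with $m=\mu(E)>0$. Take $F$ from Theorem \ref{thick} with $\delta=m/(24P_\mu(E))$. Then $\mu(F)\ge m/2$ and $\mu(F_\delta\setminus F)\le m$. The function $u_E=(1-\dist(\cdot,F)/\delta)_+$ has compact support in $\Omega$, and
\begin{equation}\label{test}
\mu(\{u_E=1\})\ge\frac m2,\qquad\|\nabla u_E\|_p\le24\,m^{1/p-1}P_\mu(E).
\end{equation}
This proves the upper bound in \eqref{buser}.

{\bf 2)} For finitely many integers $k$ let $E_k$ be admissible, with $m_k=\mu(E_k)\in(2^k,2^{k+1}]$. Put $b_k=m_k^\beta/P_\mu(E_k)$. Given numbers $g_k\ge0$, set
\[
u=\max_kc_ku_{E_k},\qquad c_k=m_k^{-1/q}b_kg_k .
\]
By \eqref{test},
\[
\|\nabla u\|_p^p\le\sum_kc_k^p\|\nabla u_{E_k}\|_p^p\le24^p\sum_kg_k^p .
\]
Let $\tau>0$, and let $k$ be the largest index with $c_k^q>\tau$, if there is one. Since $\sum_{j\le k}m_j\le4m_k$,
\[
\mu(\{u^q>\tau\})\ge\frac{m_k}2\ge\frac18\sum_{j:\,c_j^q>\tau}m_j .
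\]
Integration in $\tau$ gives $\|u\|_q^q\ge\frac18\sum_k(b_kg_k)^q$. Therefore
\[
S_{p,q}\|(b_kg_k)\|_{\ell^q}\le192\,\|(g_k)\|_{\ell^p}.
\]
Multiplication by $(b_k)$ has norm $\|(b_k)\|_{\ell^s}$ as a map from $\ell^p$ to $\ell^q$. Hence $S_{p,q}\|(b_k)\|_{\ell^s}\le192$. Taking the supremum over all choices of the sets $E_k$ proves the upper bound in \eqref{main}.

{\bf 3)} The lower bounds hold for any weight. The one in \eqref{buser} is Cheeger's inequality, obtained by applying $h_\mu\|w\|_1\le\|\nabla w\|_1$ to $w=|u|^p$. For the other we recall Maz'ya's truncation argument \cite{Maz}, in order to track the constant.

Assume $\cA_{p,q}<\infty$ and $u\ge0$. Let $t_k=\inf\{t\ge0:\mu(\{u>t\})\le2^k\}$, which vanishes for large $k$. Let $g_k$ be the $L^p(\mu)$-norm of $\nabla u$ on $\{t_{k+1}<u<t_k\}$. For $t_{k+1}<t<t_k$ we have $2^k<\mu(\{u>t\})\le2^{k+1}$. The coarea formula and H\"older's inequality give
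\[
2^{k\beta}(t_k-t_{k+1})\le a_kg_k\,2^{(k+1)(1-1/p)} .
\]
Thus $2^{k/q}t_k\le2\sum_{j\ge0}2^{-j/q}a_{k+j}g_{k+j}$. Since $\|u\|_q^q\le\sum_k2^kt_k^q$ and $\sum_{j\ge0}2^{-j/q}\le2q$, Minkowski's inequality yields
\[
\|u\|_q\le4q\,\|(a_kg_k)\|_{\ell^q}\le4q\,\cA_{p,q}\|\nabla u\|_p.\qedhere
\]
\end{proof}

\begin{corollary}\label{criterion}
Let $1\le p\le q<\infty$, and let $M$ be the supremum of $r\,\mu(B_r(x))^{1/q-1/p}$ over all regular balls. Then
\[
\frac1{44\,qM}\le S_{p,q}\le\frac{768\,n}M .
\]
In particular, the $(p,q)$-Sobolev inequality holds if and only if $M<\infty$.
\end{corollary}

\begin{proof}
By \eqref{reg} and Theorem \ref{balls}, $M/(4n)\le\cA_{p,q}\le11M$.
\end{proof}

\section{Log-convex measures}

In this section $\Omega=\R^n$ and $\varphi=e^\psi$ with $\psi$ convex.

\subsection{The shape of isoperimetric sets}

\begin{theorem}\label{topology}
Let $\Gamma\subset U\subset\R^{n-1}$, where $\Gamma$ is compact and nonempty and $U$ is open and bounded. Then there are $m>0$ and $\psi\in C^\infty(\R^n)$, whose Hessian lies between two positive multiples of the identity, with the following property. Isoperimetric sets of measure $m$ exist. Up to a null set, each of them contains a neighborhood of $\Gamma\times\{0\}$ and is contained in a compact subset of $U\times\R$. If $\Gamma=-\Gamma$ and $U=-U$, then $\psi$ can be chosen even.
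\end{theorem}

\begin{remark}
Let $\Gamma$ be a compact polyhedron, and let $U$ be a neighborhood which retracts onto it. Then $\Gamma$ is a retract of each of these isoperimetric sets $E$, so the homology and homotopy groups of $\Gamma$ embed in those of $E$. Every finite simplicial complex occurs if $n$ is large. For $n=2$ one obtains arbitrarily many components. If $\psi$ is even and $0\notin U$, then $E$ avoids the point where the density is least.
\end{remark}

The proof uses barriers for the functional $\cF_\lambda(E)=P_\mu(E)-\lambda\mu(E)$. We write $\dv_\mu X=\dv X+\nabla\psi\cdot X$, and we need a standard consequence of the Gauss--Green formula.

\begin{lemma}\label{barrier}
Let $\psi$ be smooth, and let $G$ be a smooth open set with outer normal $\nu_G$. Let $X$ be a smooth vector field on $\overline G$ with $|X|\le1$, and let $E$ be admissible.

\noindent{\bf 1)} If $G$ is bounded and $X=\nu_G$ on $\partial G$, then
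\[
\cF_\lambda(E)-\cF_\lambda(E\cup G)\ge\int_{G\setminus E}(\lambda-\dv_\mu X)\,d\mu .
\]
{\bf 2)} If $X=-\nu_G$ on $\partial G$, then
\[
\cF_\lambda(E)-\cF_\lambda(E\setminus G)\ge\int_{G\cap E}(\dv_\mu X-\lambda)\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the trace of $\chi_E$ on $\partial G$ from inside $G$, and let $\Pi=\int_{G\cap\partial^*E}\varphi\,d\cH^{n-1}$. In the first case
\[
P_\mu(E\cup G)-P_\mu(E)\le\int_{\partial G}(1-\theta)\varphi\,d\cH^{n-1}-\Pi\le\int_{G\setminus E}\dv_\mu X\,d\mu .
\]
In the second case
\[
P_\mu(E)-P_\mu(E\setminus G)\ge\Pi-\int_{\partial G}\theta\varphi\,d\cH^{n-1}\ge\int_{G\cap E}\dv_\mu X\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}]
Write points as $(x,y)\in\R^{n-1}\times\R$. Put $\lambda=n+3$ and $b=30\lambda$. Choose a smooth $\chi:\R^{n-1}\to[0,1]$ which vanishes near $\Gamma$ and is such that $1-\chi$ has compact support in $U$. In the symmetric case take $\chi$ even. Choose a smooth even function $\zeta$ on $\R$ such that $\zeta'$ has compact support and
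\[
y\zeta'(y)\ge0,\qquad\zeta''\ge-\tfrac12,\qquad\zeta'(y)=b^2y\ \text{ for }|y|\le1 .
\]
The function $y^2/2+\chi(x)\zeta(y)$ has bounded Hessian, and its second derivative in $y$ is at least $1/2$. It therefore becomes uniformly convex when we add $\Lambda|x|^2$ with $\Lambda$ large. Fix such a $\Lambda$. For every $\varepsilon>0$ the function
\[
\psi(x,y)=\Lambda\varepsilon^2|x|^2+\frac{y^2}2+\chi(\varepsilon x)\zeta(y)
\]
is uniformly convex and has bounded Hessian. We prove the assertion for the sets $\Gamma/\varepsilon$ and $U/\varepsilon$, with $\varepsilon$ small. A dilation of $\R^n$ then gives the theorem. Inclusions are meant up to null sets.

{\bf 1)} Let $R=\lambda/(\Lambda\varepsilon^2)$ and $Q=\{|x|\le R,\ |y|\le\lambda\}$. In $\{|y|>\lambda\}$ the field $X=(0,y/|y|)$ satisfies $\dv_\mu X\ge|y|>\lambda$. In $\{|x|>R\}$ we have $\chi(\varepsilon x)=1$ if $\varepsilon$ is small, and $X=(x/|x|,0)$ satisfies $\dv_\mu X\ge2\lambda$. By Lemma \ref{barrier}, $\cF_\lambda(E\cap Q)\le\cF_\lambda(E)$, with strict inequality unless $E\subset Q$. By compactness and lower semicontinuity, $\cF_\lambda$ has minimizers, and all of them lie in $Q$. Note that $|\nabla_x\psi|\le3\lambda$ in $Q$ for small $\varepsilon$.

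{\bf 2)} Let $x_0\in\Gamma/\varepsilon$, let $G$ be the unit ball centered at $(x_0,0)$, and let $X=(x-x_0,y)$. For small $\varepsilon$ we have $\chi(\varepsilon x)=0$ in $G$, and
\[
\dv_\mu X=n+y^2+O(\varepsilon)<\lambda
\]
there, uniformly in $x_0$. Hence every minimizer contains $G$, and $\min\cF_\lambda<0$.

{\bf 3)} Let $x_0\notin U/\varepsilon$, and put
\[
G=\{|x-x_0|^2<1+by^2\},\qquad X=\frac{(x_0-x,\,by)}D,\qquad D=\sqrt{1+(b+b^2)y^2}.
\]
Then $|X|\le1$ in $G$ and $X=-\nu_G$ on $\partial G$. In $G\cap Q$ we have $|x-x_0|^2\le1+b\lambda^2$. Thus $\chi(\varepsilon x)=1$ there once $\varepsilon$ is small, uniformly in $x_0$. It follows that, in $G\cap Q$,
\[
\dv_\mu X\ge-(n-1)-3\lambda+\frac b{D^3}+\frac{by\,(y+\zeta'(y))}D .
\]
The last two terms are nonnegative. If $|y|\le1/b$, then $D^2\le3$ and $b/D^3\ge b/6$. If $|y|\ge1/b$, then $b|y|/D\ge1/\sqrt3$. In this case also $|y+\zeta'(y)|\ge b$, since $y+\zeta'(y)$ is odd and increasing. So in both cases
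\[
\dv_\mu X\ge-(n-1)-3\lambda+5\lambda>\lambda .
\]
Hence no minimizer meets $G$. Since $G$ contains $\{|x-x_0|<1\}$, every minimizer lies in a compact subset of $(U/\varepsilon)\times\R$.

{\bf 4)} Let $m>0$ be the measure of a minimizer of $\cF_\lambda$. This minimizer is isoperimetric. Every other isoperimetric set of measure $m$ minimizes $\cF_\lambda$ too, so steps 2) and 3) apply to it.
\end{proof}

\begin{corollary}
For every $n\ge2$ there is a smooth, even, uniformly log-convex density on $\R^n$ with two disjoint isoperimetric sets $E$ and $-E$ of positive measure.
\end{corollary}

\begin{proof}
Use the construction above with $\Gamma=\{\pm2e_1\}$ and $U=B_1(2e_1)\cup B_1(-2e_1)$. By step 2), $h_\mu<\lambda$. The comparisons in steps 1) and 3) remain valid for $\cF_\kappa$ with $\kappa\le\lambda$. Taking $\kappa=P_\mu(E)/\mu(E)$ in step 1), we see that $h_\mu$ can be computed among subsets of $Q$. There it is attained, because the Euclidean isoperimetric inequality keeps the volumes of a minimizing sequence away from zero.

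An optimal set minimizes the nonnegative functional $\cF_{h_\mu}$. By step 3), it splits into two parts lying over the two components of $U/\varepsilon$, and $\cF_{h_\mu}$ vanishes on each part. Let $E$ be a part of positive measure.
\end{proof}

\subsection{Convex sets in high dimension}

In this subsection $c$ and $C$ denote positive universal constants.

\begin{theorem}\label{nonconvex}
For every large $n$ there is a convex function $\psi$ on $\R^n$ such that $h_\mu\le C$, whereas
\[
P_\mu(W)\ge c\,n^{1/7}\mu(W)\qquad\text{for every bounded convex set }W.
\]
\end{theorem}

\begin{remark}
By Theorem \ref{balls}, restricting the definition of $h_\mu(m)$ to convex sets costs at most a factor $103\sqrt n$. We do not know the exact order of the worst loss.
\end{remark}

Let $d=n-2$, $T=d^{1/7}$, $L=T^{3/2}$, and
\[
\Phi(x)=T^{-4}\sum_{i=1}^d\cos(x_i/L),\qquad x\in\R^d .
\]
Then $|\nabla\Phi|\le T^{-2}$, and the eigenvalues of $D^2\Phi$ lie in $[-1/d,1/d]$. For a probability density $\rho$ let $J(\rho)=\int_{\{\rho>0\}}|\nabla\rho|^2/\rho$ be its Fisher information. By the Cauchy--Schwarz inequality, $J$ does not increase under passing to a marginal. For the same reason the one-dimensional marginals $k_i$ of $\rho$ satisfy $\sum_iJ(k_i)\le J(\rho)$.

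We shall see that a density with bounded $J$ can give $\Phi$ a mean of order $T$. The next lemma says that an almost log-concave one cannot. Its proof conditions on a Gaussian observation, as in stochastic localization \cite{Eld}.

\begin{lemma}\label{bias}
Let $\rho$ be a Lipschitz probability density on $\R^d$ with compact support, such that $\rho\,e^{-|x|^2/d}$ is log-concave. If $d$ is large, then
\[
\int|\Phi|\rho\,dx\le4T^{2/3}+\frac{2J(\rho)}T .
\]
\end{lemma}

\begin{proof}
First let $k$ be a log-concave Lipschitz probability density on $\R$ with compact support and $J(k)<\infty$. In the interior of the support, $k''\le(k')^2/k$ in the sense of distributions, so $k'$ has bounded variation. Its limits at the two endpoints vanish, since otherwise $J(k)=\infty$. Thus $k''$ is a measure on $\R$ with total mass zero and total variation at most $2J(k)$. Two integrations by parts give $|\int\cos(s/L)k\,ds|\le2L^2J(k)$.

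Marginals of log-concave functions are log-concave, by Pr\'ekopa's theorem (see \cite{BL}). Hence every log-concave Lipschitz probability density $\tilde\rho$ on $\R^d$ with compact support satisfies
\begin{equation}\label{mean}
\Big|\int\Phi\tilde\rho\,dx\Big|\le2L^2T^{-4}J(\tilde\rho)=\frac{2J(\tilde\rho)}T .
\end{equation}

Let $\sigma=T^{8/3}$, so that $\sigma^2\le d/4$ for large $d$. Let $X$ have density $\rho$, let $Z$ be an independent standard Gaussian vector, and put $\xi=X+\sigma Z$. The conditional density $\rho_\xi$ of $X$ given $\xi$ is proportional to $\rho(x)e^{-|x-\xi|^2/(2\sigma^2)}$. Therefore $\rho_\xi\,e^{|x|^2/(4\sigma^2)}$ is log-concave. By the Brascamp--Lieb inequality \cite{BL}, the variance of $\Phi$ under $\rho_\xi$ is at most
\[
2\sigma^2\int|\nabla\Phi|^2\rho_\xi\,dx\le2T^{4/3}.
\]
Moreover $\nabla\log\rho_\xi(X)=\nabla\log\rho(X)+Z/\sigma$, whence
\[
\mathbb E\,J(\rho_\xi)=J(\rho)+d/\sigma^2=J(\rho)+T^{5/3}.
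\]
By \eqref{mean} and the variance bound, $\int|\Phi|\rho_\xi\le\sqrt2\,T^{2/3}+2J(\rho_\xi)/T$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconvex}]
For $(x,y,z)\in\R^d\times\R\times\R$ put
\[
g=\frac{|x|^2}{2d}-y,\qquad\psi_0=g+\Phi-\frac T8,\qquad\psi=\max\{\psi_0,\ Tg,\ T|z|\}.
\]
These functions are convex. Let $D=\{\psi_0>\max(Tg,T|z|)\}$. In $D$ we have $\psi_0>\max(Tg,0)\ge g$, and $|\nabla g|\ge1$ everywhere. Therefore
\begin{equation}\label{D}
\psi=\psi_0\ \text{ and }\ \Phi>T/8\ \text{ in }D,\qquad|\nabla\psi|\ge T\ \text{ a.e. outside }D.
\end{equation}

{\bf 1)} We show that $h_\mu\le C$. Let $k$ be the probability density on $\R$ proportional to $(1+T^{-2}\cos(s/L))e^{-s^2/(2d)}$, and let $\rho_1(x)=\prod_ik(x_i)$. Since $T^{-2}/L=d^{-1/2}$, we have $|k'/k|\le|s|/d+2d^{-1/2}$. Thus $J(k)\le C/d$, and $\int|\nabla\rho_1|\le J(\rho_1)^{1/2}\le C$.

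Since $d/L^2=T^4$, the mean of $\cos(s/L)$ under $k$ is $T^{-2}/2+O(e^{-T^4/2})$. So under $\rho_1$ the function $\Phi$ has mean $T/2+o(1)$ and variance at most $dT^{-8}=1/T$. The mean of $|x|^2$ is $(1+o(1))d^2$. By Chebyshev's inequality, the set $\{\Phi\ge3T/8,\ |x|\le2d\}$ has probability at least $1/2$ for large $d$. On this set the $1$-Lipschitz function
\[
\chi=\big(\min\{1,\ 8\Phi/T-2,\ 3-|x|/d\}\big)_+
\]
equals $1$. Fix a smooth probability density $\alpha$ supported in $(-\frac1{16},\frac1{16})$, and put
\[
f=\rho_1(x)\chi(x)\alpha(g)\alpha(z).
\]
The support of $f$ is compact. On it, $\Phi\ge T/4$ and $|x|\le3d$, so it lies in $D$, and $|\nabla g|\le4$, $|\nabla\psi|\le5$ there. Integrating first in $y$ and $z$, we find that $u=fe^{-\psi}$ satisfies
\[
\int u\,d\mu=\int f\ge\frac12,\qquad\int|\nabla u|\,d\mu\le\int(|\nabla f|+5f)\le C .
\]
The coarea formula now gives $h_\mu\le C$.

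{\bf 2)} Let $W$ be a nonempty bounded open convex set. Suppose that $P_\mu(W)\le\kappa\mu(W)$, where $1\le\kappa\le T/8$. It suffices to prove that $\kappa\ge cT$.

By the coarea formula, \eqref{minus} and \eqref{layer},
\[
\int_W|\nabla\psi|\,d\mu=\int_0^\infty P(K_t;W)\,dt
\le\int_0^\infty P(W\cap K_t;\R^n\setminus K_t)\,dt\le\kappa\mu(W).
\]
We have $|\nabla\psi|\ge8\kappa$ a.e.\ outside $D\cap\{|x|\le9\kappa d\}$, by \eqref{D} and because $|\nabla\psi_0|\ge|x|/d-1$. So the part of $W$ outside this set has measure at most $\mu(W)/8$.

Let $\delta$ be the distance from $\R^n\setminus W$. It is concave in $W$, so the sets $W^s=\{\delta>s\}$ are convex. By \eqref{cap} and \eqref{minus},
\[
P_\mu(W^s)\le\int_0^\infty P(W^s\setminus K_t)\,dt\le\int_0^\infty P(W\setminus K_t)\,dt\le2\kappa\mu(W).
\]
Integrating over $0<s<1/(16\kappa)$ gives $\mu(W\cap\{16\kappa\delta<1\})\le\mu(W)/8$. Thus the set
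\[
G=D\cap\{|x|\le9\kappa d\}\cap\{16\kappa\delta\ge1\}\subset W
\]
has measure $\mu(G)\ge\mu(W)/2$.

{\bf 3)} The function $w=(\min\{1,\ 16\kappa\delta,\ 10\kappa-|x|/d\})_+$ is log-concave. It vanishes outside $W$ and equals $1$ in $G$. On its support, $|\nabla w|\le16\kappa$ and $|\nabla\psi_0|\le12\kappa$. Consider the probability density $\nu=w^2e^{\psi_0}/V$, where $V=\int w^2e^{\psi_0}$. Since $\psi_0\le\psi$, with equality in $G$, we have $\mu(W)/2\le V\le\mu(W)$. Consequently
\[
\int_G\nu\ge\frac12,\qquad J(\nu)\le\frac1V\int_W|2\nabla w+w\nabla\psi_0|^2\,d\mu\le C\kappa^2 .
\]
Let $\rho$ be the marginal of $\nu$ in $x$. Since $\psi_0-|x|^2/d$ is concave, Pr\'ekopa's theorem shows that $\rho$ satisfies the assumptions of Lemma \ref{bias}. As $\Phi>T/8$ in $G$, we obtain
\[
\frac T{16}\le\int|\Phi|\rho\,dx\le4T^{2/3}+\frac{C\kappa^2}T .
\]
For large $d$ this gives $\kappa\ge cT$.
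\end{proof}

\section{A priori estimates}

We return to a convex open set $\Omega$ and a weight satisfying \eqref{C}, now assumed positive. Let $1<p,q<\infty$, with conjugate exponents $p'$ and $q'$, and assume $\cA_{p,q}<\infty$. By Theorem \ref{sobolev}, the completion $\mathcal X$ of $C_0^\infty(\Omega)$ under $\|\nabla\cdot\|_p$ embeds in $L^q(\Omega,\mu)$. For $f\in L^{q'}(\Omega,\mu)$, problem \eqref{bvp} therefore has a unique weak solution $u\in\mathcal X$. It is characterized by
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla w\,d\mu=\int_\Omega fw\,d\mu\qquad\text{for all }w\in\mathcal X .
\end{equation}
Although no symmetrized problem is available for comparison, the bound given by the isoperimetric function is sharp up to a factor depending only on $p$ and $q$.

\begin{theorem}
Let $C_*$ be the least constant such that
\[
\|u\|_q\le C_*\|f\|_{q'}^{1/(p-1)}
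\]
for every $f\in L^{q'}(\Omega,\mu)$ and the corresponding solution $u$ of \eqref{bvp}. Then
\[
\Big(\frac{\cA_{p,q}}{192}\Big)^{p'}\le C_*\le(4q\,\cA_{p,q})^{p'} .
\]
\end{theorem}

\begin{proof}
Taking $w=u$ in \eqref{weak} gives
\[
S_{p,q}^p\|u\|_q^p\le\|\nabla u\|_p^p\le\|f\|_{q'}\|u\|_q ,
\]
so that $C_*\le S_{p,q}^{-p'}$. Conversely, let $w\in\mathcal X$ with $\|w\|_q=1$, and put $f=|w|^{q-2}w$. Then $\|f\|_{q'}=1$, and \eqref{weak} gives $1\le\|\nabla u\|_p^{p-1}\|\nabla w\|_p$. Hence $\|u\|_q\ge\|\nabla u\|_p^p\ge\|\nabla w\|_p^{-p'}$. Thus $C_*=S_{p,q}^{-p'}$, and the assertion follows from Theorem \ref{sobolev}.
\end{proof}

\end{document}
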